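\documentclass{tac}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[centertags]{amsmath}

\def\mc#1{\mathcal{#1}}
\def\A{\mc A}
\def\C{\mc C}
\def\D{\mc D}
\def\E{\mc E}
\def\F{\mc F}
\def\K{\mc K}
\def\T{\mc T}
\def\V{\mc V}
\def\Set{\mathbf{Set}}
\def\Lex{\mathsf{Lex}}
\def\Rel{\mathsf{Rel}}
\def\Span{\mathsf{Span}}
\def\bM{\mathbf M}
\def\NN{\mathbb N}


\title{A Full Embedding Theorem for Mal'tsev and Semi-Abelian Categories\\ and the representation of difunctional allegories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{regular category, Mal'tsev category, semi-abelian category, embedding theorem, variety, saturated model, matrix property, span category, allegory}
\amsclass{18E13, 18E08, 18E20, 18B10, 08B05, 03C50}

\begin{document}

\maketitle

\begin{abstract}
We prove that every small regular Mal'tsev category admits a fully faithful regular functor into a finitary, many-sorted Mal'tsev variety. When the category is exact, the functor also preserves all existing finite colimits. In particular, every small semi-abelian category embeds fully into a one-sorted semi-abelian variety, with preservation of finite limits and finite colimits; this extends the Freyd-Mitchell Embedding Theorem from abelian to semi-abelian categories. The Mal'tsev hypothesis is sharp. A non-trivial matrix property of regular categories admits an embedding theorem into varieties precisely when it implies the Mal'tsev property, and there is a regular Goursat category all of whose regular functors into Goursat varieties are trivial. As an application we show that the quotients of a span category in which every morphism is difunctional are exactly those induced by finite-limit-preserving functors into Mal'tsev varieties.
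\end{abstract}

\section{Introduction}

Identifying spans in a finitely complete category $\C$ by means of a compatible equivalence relation $\sim$ gives a category
$$\Span_{\sim}(\C).$$
Hosseini, Shir Ali Nasab, Tholen and Yeganeh \cite{HSTY} showed that it is an allegory precisely when
$$s\sim s\circ s^{\circ}\circ s$$
holds for the graphs $s$ of the morphisms of $\C$. Using the correspondence between unitary tabular allegories and regular categories \cite{fs}, they went on to reflect every finitely complete category with a stable factorization system into the regular categories. These, in turn, are represented by sets and functions through Barr's Embedding Theorem \cite{Barr71}.

Requiring the displayed law for {\em all} relations of a regular category defines the regular {\em Mal'tsev categories} \cite{CLP}. They include the abelian categories, the semi-abelian categories of Janelidze, M\'arki and Tholen \cite{JMT}, and the duals of toposes. The motivating examples are the varieties with a term $p$ satisfying
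$$p(x,y,y)=x,\qquad p(x,x,y)=y.$$
Barr's theorem supplies elements for an abstract Mal'tsev category, but no such operation on them. In the abelian case the operations are supplied by the Freyd-Mitchell Theorem \cite{Mitchell}, which embeds every small abelian category fully and exactly into a category of modules. This raises the basic representation problem of the subject: {\em does every small regular Mal'tsev category embed into a Mal'tsev variety, and every small semi-abelian category into a semi-abelian variety?}

The closest earlier results known to us are due to Jacqmin. Building on the approximate Mal'tsev operations of \cite{BJ08}, he embedded every small regular Mal'tsev category, by a conservative regular functor, into a power of a fixed {\em essentially} algebraic Mal'tsev category \cite{J18}. In \cite{J20} he did the same for matrix properties, $n$-permutability and protomodularity. The algebras in these theorems have partial operations, and the embeddings are not asserted to be full or to preserve coproducts.

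In this paper we answer both questions affirmatively. Theorem \ref{main} provides, for every small regular Mal'tsev category $\C$, a fully faithful regular functor
$$H:\C\longrightarrow\V$$
into a Mal'tsev variety, which for exact $\C$ preserves all existing finite colimits. For semi-abelian $\C$, the variety $\V$ is one-sorted and semi-abelian, with operations satisfying
$$x-x=0,\qquad (x-y)+y=x$$
(Corollary \ref{semiabelian}). Since coproducts are preserved, so are the commutators built from them, and these may therefore be computed in a variety.

The proof rests on Theorem \ref{saturated}. The fibres of a difunctional relation are equal or disjoint, and so a sufficiently saturated regular functor $\C\to\Set$ solves every finitely solvable system of conditions, whatever its size. We borrow this idea from the proof that saturated modules are algebraically compact (see \cite{Prest}). The resulting supply of injectives is in the spirit of Barr's work on effective unions \cite{Barr88}, a condition whose dual holds in exact Mal'tsev categories \cite{CKP}. Our variety is modelled on Mitchell's ring of endomorphisms, and the proof of fullness uses a definability argument of the kind found in \cite{Barr86} and \cite{Makkai}.

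One might expect the same theorem for other exactness properties that are described by terms in varieties. In Section 5 we show that this is not so. Among the non-trivial matrix properties of \cite{ZJ}, in their non-pointed form, an embedding theorem into varieties holds exactly for those that imply the Mal'tsev property (Theorem \ref{dichotomy}). It fails, for instance, for majority categories, and it fails for Goursat categories as well (Theorem \ref{goursat}). Section 6 returns to span categories and determines the relations $\sim$ for which $s\sim s\circ s^{\circ}\circ s$ holds for all spans $s$ (Theorem \ref{spans}).

\section{Compact models of a regular Mal'tsev category}

{\em In Sections 2--4, unless stated otherwise, $\C$ is a small regular Mal'tsev category.}

Thus $\C$ has finite limits and pullback-stable images, and every relation $R\leq X\times Y$ is {\em difunctional}:
$$(x,y),\ (x',y),\ (x',y')\in R\quad\Longrightarrow\quad(x,y')\in R.$$
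Equivalently, every reflexive relation is an equivalence relation (see \cite{CLP}, \cite{CKP}).

We write $\Lex(\C)$ for the category of finite-limit-preserving functors $\C\to\Set$. It is cocomplete, and its limits are formed pointwise. For $A\in\Lex(\C)$, $f:X\to Y$ and $a\in AX$ we abbreviate $(Af)(a)$ to $fa$, and we omit the subscripts of components of natural transformations. For a subobject $S\leq X$ we regard $AS$ as a subset of $AX$. Note that $AR$ is difunctional for every relation $R$ of $\C$. A {\em model} is a regular functor $\C\to\Set$, that is, an object of $\Lex(\C)$ that also preserves regular epimorphisms.

Fix an infinite cardinal $\kappa$ that is at least the number of morphisms of $\C$. We use two classical results.
\begin{itemize}
\item[(B)] For every proper subobject $S$ of an object $X$ there is a model $M$ with $MS\neq MX$ \cite{Barr71}.
\item[(S)] The models form a first-order axiomatizable class, in the language with a sort for each object and a function symbol for each morphism. Hence the Compactness Theorem applies to them, and each has a {\em $\kappa^+$-saturated} elementary extension $M$ (see \cite{CK}). In such a model, any non-empty family of at most $\kappa$ subsets of $MX$, which are definable with parameters and have the finite intersection property, has a common element.
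\end{itemize}

\begin{definition}\label{compact}
Let $A\in\Lex(\C)$, and let $M$ be a model.

{\em (1)} A {\em prescription} from $A$ to $M$ is a set $\Sigma$ of triples $(X,a,m)$ with $a\in AX$ and $m\in MX$. A natural transformation $t:A\to M$ {\em realizes} $\Sigma$ if $ta=m$ for all of these triples.

{\em (2)} The prescription is {\em consistent} if
$$(a_1,\dots,a_k)\in AR\quad\Longrightarrow\quad(m_1,\dots,m_k)\in MR$$
holds for every list $(X_i,a_i,m_i)_{1\leq i\leq k}$ of members of $\Sigma$, with $k\geq0$, and every subobject $R\leq X_1\times\dots\times X_k$.

{\em (3)} The model $M$ is {\em compact} if every consistent prescription, from any $A\in\Lex(\C)$ to $M$, is realized by some natural transformation.
\end{definition}

When checking consistency we may remove repetitions from a list, by pulling $R$ back along a diagonal, and add further members of $\Sigma$ to it, by pulling $R$ back along a projection. We may also treat several triples as one triple on the product of their objects. In particular, {\em a single triple $(X,a,m)$ is consistent if, and only if, $m\in MS$ for all $S\leq X$ with $a\in AS$.} Any product of compact models is a compact model, since prescriptions may be realized factor by factor.

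\begin{theorem}\label{saturated}
Every $\kappa^+$-saturated model $M$ of $\C$ is compact.
\end{theorem}
\begin{proof}
Consistency is a property of finite character. By Zorn's Lemma it therefore suffices to realize a maximal consistent prescription $\Sigma$ from $A$ to $M$. We first show that every $a\in AX$ occurs in a triple of $\Sigma$.

Consider a list $(X_i,a_i,m_i)_{1\leq i\leq k}$ in $\Sigma$, put $Z=X_1\times\dots\times X_k$, and let $R\leq Z\times X$ satisfy $(a_1,\dots,a_k,a)\in AR$. With $c=(m_1,\dots,m_k)$ we form the fibre
$$R_c=\{x\in MX\mid (c,x)\in MR\}.$$
Let $\F$ be the family of all sets obtained in this way. It contains $MX$, which comes from the empty list.

Each $R_c\in\F$ is non-empty. Indeed, if $I\leq Z$ is the image of $R\to Z$, then $(a_1,\dots,a_k)\in AI$. So $c\in MI$ by consistency, and $MR\to MI$ is surjective. Moreover, $\F$ is closed under binary intersections: concatenate the two lists and intersect the inverse images of the two relations. Hence $\F$ has the finite intersection property.

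Now suppose that $R_c$ and $R_{c'}$ are members of $\F$ that come from the same relation $R\leq Z\times X$. They have a common element $x$. For $x'\in R_{c'}$, the pairs $(c,x),(c',x),(c',x')$ lie in $MR$, and difunctionality gives $x'\in R_c$. By symmetry, $R_c=R_{c'}$. As $\C$ has at most $\kappa$ relations, $\F$ has at most $\kappa$ members, however large $\Sigma$ may be. By saturation, they have a common element $m$.

A list in $\Sigma\cup\{(X,a,m)\}$ may be assumed to contain the new triple exactly once, in the last place. Then the implication required in Definition \ref{compact}(2) says that $m$ lies in a member of $\F$. So the enlarged prescription is consistent, and $(X,a,m)\in\Sigma$ by maximality.

Finally, for $f:X\to Y$ and triples $(X,a,m)$, $(Y,fa,m')$ in $\Sigma$, consistency applied to the graph of $f$ gives $m'=fm$. Taking $f=1_X$ shows that $m$ is determined by $a$. The general case then shows that $a\mapsto m$ is natural.
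\end{proof}

\begin{lemma}\label{types}
Let $\F$ be a non-empty, downward directed set of subobjects of $X$, and let $S\leq X$ contain no member of $\F$. Then there are a compact model $Q$ and an element $q\in QX$ that lies in $QF$ for all $F\in\F$, but not in $QS$.
\end{lemma}
\begin{proof}
For $F\in\F$, the subobject $F\wedge S$ of $F$ is proper. By (B), some model has an element that lies in $F$ but not in $S$. Since $\F$ is directed, the Compactness Theorem gives a model with an element that lies in all $F\in\F$ but not in $S$. Now pass to a $\kappa^+$-saturated elementary extension and apply Theorem \ref{saturated}.
\end{proof}

We call a morphism $e:A\to B$ in $\Lex(\C)$ {\em pure} if
$$ea\in BS\quad\Longrightarrow\quad a\in AS$$
for all $S\leq X$ and $a\in AX$. Taking for $S$ a diagonal, one sees that pure morphisms have injective components. The equalizer of any pair $B\rightrightarrows B'$ is pure, because $B'S\to B'X$ is injective.

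\begin{theorem}\label{injectives}
{\em (1)} If $e:A\to B$ is pure and $Q$ is compact, then every morphism $t:A\to Q$ factors through $e$.

{\em (2)} Every $A\in\Lex(\C)$ admits a pure morphism into a compact model.
\end{theorem}
\begin{proof}
(1) The triples $(X,ea,ta)$ form a consistent prescription from $B$ to $Q$: if $(ea_i)_i\in BR$, then $(a_i)_i\in AR$, and so $(ta_i)_i\in QR$.

(2) Let $S\leq X$ and $a\in AX\setminus AS$. Lemma \ref{types} applies to $\F=\{F\leq X\mid a\in AF\}$ and gives $Q$ and $q$. The triple $(X,a,q)$ is consistent, so there is $t:A\to Q$ with $ta\notin QS$. Choosing one such $t$ for each $(X,S,a)$, we obtain a pure morphism into the product of their codomains.
\end{proof}

The next proposition is the only place where we use the effectiveness of equivalence relations.

\begin{proposition}\label{coreflexive}
Let $\C$ be exact. Suppose that $d_0,d_1:N\to N'$ in $\Lex(\C)$ have a common retraction $r$, and let $e$ be their equalizer. Then, for every compact model $Q$ and all $u,v:N\to Q$ with $ue=ve$, there is $w:N'\to Q$ with $wd_0=u$ and $wd_1=v$.
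\end{proposition}
\begin{proof}
We have to show that the triples $(Z,d_0n,un)$ and $(Z,d_1n,vn)$, for $n\in NZ$, form a consistent prescription. By enlarging a given list we may assume that the same elements occur in the triples of both kinds, and we may then merge them into a single element $n\in NZ$. So it suffices to prove, for $R\leq Z\times Z$,
$$(d_0n,d_1n)\in N'R\quad\Longrightarrow\quad(un,vn)\in QR.$$
Applying $r$ to the hypothesis gives $(n,n)\in NR$. Hence $n\in NZ'$, where $Z'\leq Z$ is the inverse image of $R$ along the diagonal. The relation $R'=R\wedge(Z'\times Z')$ on $Z'$ is reflexive. It is therefore an equivalence relation, and so the kernel pair of some $g:Z'\to Z''$. From $(d_0n,d_1n)\in N'R'$ we get $d_0(gn)=d_1(gn)$. Thus $gn$ lies in the image of $e$, and $u(gn)=v(gn)$. This says that $(un,vn)\in QR'\subseteq QR$.
\end{proof}

\section{Natural operations arising from exactness properties}

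We recall the matrix properties of \cite{ZJ}, in their strict and non-pointed form. A {\em matrix} $\bM$ consists of $n\geq1$ rows
$$(x_{i1},\dots,x_{im}\mid y_i)\qquad(1\leq i\leq n)$$
of variables from a finite set $W$. We always assume that the sets
$$J_i=\{j\mid x_{ij}=y_i\}$$
are non-empty. An {\em $\bM$-operation} is an $m$-ary operation $p$ satisfying $p(x_{i1},\dots,x_{im})=y_i$ for all $i$. Such an operation is idempotent.

A relation $R\subseteq X_1\times\dots\times X_n$ between sets is {\em $\bM$-closed} if, for all assignments $v_i:W\to X_i$, it contains the {\em right column} $(v_i(y_i))_i$ whenever it contains all the {\em left columns} $(v_i(x_{ij}))_i$, $1\leq j\leq m$. In a finitely complete category, the assignments whose left columns lie in $R$ form a subobject of $\prod_iX_i^W$, constructed by finite limits. Here $\bM$-closedness means that the right column, as a morphism on this subobject, factors through $R$. It is therefore preserved by finite-limit-preserving functors, and reflected by the conservative ones among them.

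A category has {\em property $\bM$} if all its $n$-ary relations are $\bM$-closed. The Mal'tsev property and the majority property \cite{Hoef} are given by
$$\left(\begin{array}{ccc|c}x&y&y&x\\ x&x&y&y\end{array}\right)\qquad\text{and}\qquad\left(\begin{array}{ccc|c}y&x&x&x\\ x&y&x&x\\ x&x&y&x\end{array}\right).$$

\begin{proposition}\label{operations}
If $\C$ has property $\bM$, then every compact model $Q$ carries a natural $\bM$-operation $p:Q^m\to Q$. In particular, every compact model carries a natural Mal'tsev operation.
\end{proposition}
\begin{proof}
Consider the prescription from $Q^m$ to $Q$ formed by the triples
$$\bigl(X,\ (v(x_{i1}),\dots,v(x_{im})),\ v(y_i)\bigr),$$
for all objects $X$, all rows $i$ and all $v:W\to QX$. In a finite list of these we merge the triples that belong to the same row, using the terminal object for rows that do not occur. This leaves one assignment $v_i:W\to QX_i$ for each $i$. For $R\leq X_1\times\dots\times X_n$, the implication to be checked says that $QR$ contains the right column whenever it contains the left columns. It holds because $QR$ is $\bM$-closed.
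\end{proof}

Recall from \cite{BB} that a {\em homological} category is a pointed regular category in which the Short Five Lemma holds, and that it is {\em semi-abelian} if it is also exact and has finite coproducts. Homological categories are Mal'tsev. We need the following consequence of the Short Five Lemma:
\begin{equation}\label{saturation}
\text{if }f:Y\to Z\text{ and }\ker f\leq T\leq Y,\text{ then }T=f^{-1}(f(T)).
\end{equation}
Indeed, $T\to f(T)$ and $f^{-1}(f(T))\to f(T)$ are regular epimorphisms with the same kernel. When $\C$ is pointed, the zero morphisms give every set $AX$, for $A\in\Lex(\C)$, an element $0$, which is preserved by all natural transformations.

\begin{proposition}\label{subtraction}
Let $\C$ be homological. For every compact model $M$ there are a compact model $N$ and natural transformations $\alpha:M\times M\to N$ and $\theta:N\times M\to M$ with
$$\alpha(x,x)=0,\qquad\theta(\alpha(x,y),y)=x.$$
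\end{proposition}
\begin{proof}
It suffices to find $\alpha$ with $\alpha(x,x)=0$ such that $\langle\alpha,\pi_2\rangle:M\times M\to N\times M$ is pure. Then Theorem \ref{injectives}(1), applied to $\pi_1$, provides $\theta$. Let $S\leq X$ and $x,y\in MX$ be given, with $y\in MS$ and $x\notin MS$. We construct a compact model $Q$ and a morphism $\beta:M\times M\to Q$ that vanishes on the diagonal and satisfies $\beta(x,y)\notin QS$. The morphism $\alpha$ whose components are these $\beta$, one for each $(X,S,x,y)$, is then as required.

Call a relation $R\leq X\times Z$ {\em linking} if $(x,z),(y,z)\in MR$ for some $z\in MZ$. Let $R_0\leq X$ be its inverse image along $\langle1_X,0\rangle:X\to X\times Z$. The subobjects $R_0$, for linking $R$, form a non-empty directed set. In fact, if $R\leq X\times Z$ and $R'\leq X\times Z'$ are linking, then so is the intersection $R''$ of their inverse images in $X\times Z\times Z'$, and $R''_0=R_0\wedge R'_0$.

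No such $R_0$ is contained in $S$. For otherwise $T=R\wedge(S\times Z)$ contains the kernel of the projection $f:R\to Z$. Since $(y,z)\in MT$ and $f(x,z)=f(y,z)$, we get $(x,z)\in MT$ from (\ref{saturation}), contradicting $x\notin MS$.

By Lemma \ref{types} there are a compact model $Q$ and $q\in QX\setminus QS$ with $(q,0)\in QR$ for every linking relation $R$. This says precisely that the triple $(X,(x,y),q)$, together with all triples $(Z,(z,z),0)$ for $z\in MZ$, is a consistent prescription from $M\times M$ to $Q$. Let $\beta$ realize it.
\end{proof}

\section{Regular Mal'tsev categories embed fully into Mal'tsev varieties}

By a {\em variety} we mean a finitary, many-sorted variety of algebras. It {\em has $\bM$-terms} if each of its sorts carries an $\bM$-operation given by a term. In that case it has property $\bM$, as one sees by applying the terms to the left columns. A {\em Mal'tsev variety} is one with Mal'tsev terms.

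For a small category $\T$ with finite products, the finite-product-preserving functors $\T\to\Set$ form a variety $\mathsf{Alg}(\T)$ (see \cite{ARV}). Its sorts are the objects of $\T$, and its operations are the morphisms $T_1\times\dots\times T_k\to T$. Limits and regular epimorphisms in it are formed sortwise. If every object of $\T$ is a retract of a finite power of one object $T$, then restriction to these powers is an equivalence of $\mathsf{Alg}(\T)$ with a one-sorted variety.

Our sorts will be compact models, and our operations will be all natural transformations between them. To see which sorts are needed, we write $h_X=\C(X,-)$ and define:

\begin{definition}
A {\em presentation} of an object $X$ of $\C$ is an equalizer diagram
$$h_X\xrightarrow{\ e\ }N\overset{d_0}{\underset{d_1}{\rightrightarrows}}N'$$
in $\Lex(\C)$, with compact models $N$ and $N'$, which has the following property:
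\begin{itemize}
\item[$(\ast)$] for every compact model $Q$ and all $u,v:N\to Q$ with $ue=ve$, there is $w:N'\to Q$ with $wd_0=u$ and $wd_1=v$.
\end{itemize}
Its {\em generator} is the element $e(1_X)\in NX$.
\end{definition}

Taking $u=v=1_N$ in $(\ast)$, we see that $d_0$ and $d_1$ have a common retraction.

\begin{lemma}\label{presentations}
Every object $X$ of $\C$ has a presentation.
\end{lemma}
\begin{proof}
By Theorem \ref{injectives}(2), we may choose a pure morphism $e:h_X\to N$ with $N$ compact. We form its cokernel pair $N\rightrightarrows K$ in $\Lex(\C)$ and compose it with a pure morphism from $K$ into a compact model $N'$. This gives $d_0,d_1$ with $d_0e=d_1e$, and $(\ast)$ follows from Theorem \ref{injectives}(1). Put $x=e(1_X)$. Since $e$ has injective components, it remains to show that every $y\in NY$ with $d_0y=d_1y$ equals $fx$ for some $f:X\to Y$.

Let $\F$ be the set of relations $R\leq X\times Y$ with $(x,y)\in NR$. The subobjects
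$$R\times_XR\ \leq\ X\times Y\times Y\qquad(R\in\F)$$
form a non-empty directed set. Suppose that none of them is contained in $X\times\Delta_Y$. Then Lemma \ref{types} gives a compact model $Q$ and elements $q\in QX$ and $q_0\neq q_1$ in $QY$, such that $(q,q_0),(q,q_1)\in QR$ for all $R\in\F$. By compactness, there are $u,v:N\to Q$ that send $(x,y)$ to $(q,q_0)$ and to $(q,q_1)$ respectively. As $ux=vx$, we have $ue=ve$. Now $(\ast)$ gives
$$q_0=uy=wd_0y=wd_1y=vy=q_1,$$
a contradiction.

So there is $R\in\F$ for which the projection $R\to X$ is monic. As a subobject of $X$, it contains $x=e(1_X)$, and the purity of $e$ makes $1_X$ factor through it. Hence $R$ is the graph of a morphism $f:X\to Y$, and $y=fx$.
\end{proof}

We now fix a presentation $h_X\to N_X\rightrightarrows N'_X$ for each object $X$. Let $\T$ be {\em any} small full subcategory of $\Lex(\C)$ that consists of compact models, is closed under finite products, and contains all $N_X$ and $N'_X$. We put $\V=\mathsf{Alg}(\T)$ and define
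$$H:\C\longrightarrow\V,\qquad (HX)(Q)=QX.$$
Since every $Q\in\T$ is a regular functor, so is $H$.

\begin{proposition}\label{full}
Let $e:h_X\to N$, $d_0,d_1:N\to N'$ be any presentation of $X$ with $N,N'\in\T$, and let $x$ be its generator. Then, for every $B\in\V$, the assignment $\varphi\mapsto\varphi_N(x)$ is a bijection
$$\V(HX,B)\ \cong\ \{b\in BN\mid (Bd_0)b=(Bd_1)b\}.$$
Consequently, $H$ is fully faithful.
\end{proposition}
\begin{proof}
The element $x\in(HX)(N)$ determines a natural transformation $\T(N,-)\to HX$. Once $QX$ is identified with the set of morphisms $h_X\to Q$, its component at $Q$ is $u\mapsto ue$. This map is surjective by Theorem \ref{injectives}(1), since $e$ is pure. By $(\ast)$, it identifies exactly the pairs of the form $(wd_0,wd_1)$. Thus
$$\T(N',-)\rightrightarrows\T(N,-)\longrightarrow HX$$
is a pointwise coequalizer, and the Yoneda Lemma gives the bijection.

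For $B=HY$, the right-hand side is the equalizer of $NY\rightrightarrows N'Y$, which consists of the pairwise distinct elements $fx$, for $f\in\C(X,Y)$. As the bijection sends $Hf$ to $fx$, the functor $H$ is fully faithful.
\end{proof}

\begin{proposition}\label{colimits}
If $\C$ is exact, then $H$ preserves every finite colimit that exists in $\C$.
\end{proposition}
\begin{proof}
Let $D:\mc J\to\C$ be a finite diagram with colimit $(\iota_j:Dj\to X)_j$. We write $d_0,d_1:N_j\to N'_j$ for the chosen presentation of $Dj$, and $x_j$ for its generator. For each $\gamma:i\to j$ in $\mc J$, Theorem \ref{injectives}(1) provides a morphism
$$t_\gamma:N_j\to N_i\qquad\text{with}\qquad t_\gamma x_j=(D\gamma)x_i.$$
Consider the objects
$$N=\prod_jN_j,\qquad N'=\prod_jN'_j\times\prod_{\gamma:i\to j}N_i$$
of $\T$, and the morphisms $\delta_0,\delta_1:N\to N'$ given by
$$\delta_0(n)=\bigl((d_0n_j)_j,(n_i)_{\gamma:i\to j}\bigr),\qquad\delta_1(n)=\bigl((d_1n_j)_j,(t_\gamma n_j)_{\gamma:i\to j}\bigr).$$
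They have a common retraction, because each pair $d_0,d_1$ has one.

An element $n\in NY$ has $d_0n_j=d_1n_j$ for all $j$ precisely when $n_j=g_jx_j$, with uniquely determined $g_j:Dj\to Y$. In that case $t_\gamma n_j=g_j(D\gamma)x_i$, so that $n_i=t_\gamma n_j$ means $g_i=g_j\,D\gamma$. The equalizer of $\delta_0,\delta_1$ is therefore the functor of cocones on $D$, which is $h_X$. By Proposition \ref{coreflexive} we have obtained a presentation of $X$, with generator $(\iota_jx_j)_j$.

For $B\in\V$, Proposition \ref{full} now identifies $\V(HX,B)$, via $\varphi\mapsto(\varphi(\iota_jx_j))_j$, with the set of families $b_j\in BN_j$ that satisfy
$$(Bd_0)b_j=(Bd_1)b_j\quad\text{for all }j,\qquad b_i=(Bt_\gamma)b_j\quad\text{for all }\gamma:i\to j.$$
By the same proposition, the first condition says that $b_j=\varphi_j(x_j)$ for a unique homomorphism $\varphi_j:HDj\to B$. The composite $\varphi_j\cdot HD\gamma$ sends $x_i$ to $\varphi_j(t_\gamma x_j)=(Bt_\gamma)b_j$, so the second condition says that $\varphi_i=\varphi_j\cdot HD\gamma$. Thus $\varphi\mapsto(\varphi\cdot H\iota_j)_j$ is a bijection from $\V(HX,B)$ onto the set of cocones on $HD$ with vertex $B$.
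\end{proof}

We can now prove our main result. An object $X$ has {\em global support} if $X\to1$ is a regular epimorphism.

\begin{theorem}\label{main}
For every small regular Mal'tsev category $\C$ there are a Mal'tsev variety $\V$ and a fully faithful regular functor $H:\C\to\V$ with the following properties:
\begin{itemize}
\item[\em(1)] $\V$ has $\bM$-terms for every matrix $\bM$ such that $\C$ has property $\bM$;
\item[\em(2)] if $\C$ is exact, then $H$ preserves all finite colimits that exist in $\C$;
\item[\em(3)] if all objects of $\C$ have global support, then $\V$ is one-sorted;
\item[\em(4)] if $\C$ is homological, then $\V$ is one-sorted, has a unique constant $0$, and has binary operations with $x-x=0$ and $(x-y)+y=x$.
\end{itemize}
\end{theorem}
\begin{proof}
For any $\T$ as above, $H$ is regular and fully faithful by Proposition \ref{full}. Since $\T$ is full in $\Lex(\C)$, the natural operations of Proposition \ref{operations} are operations of $\V$. This shows that $\V$ is a Mal'tsev variety and proves (1), while (2) is Proposition \ref{colimits}. For (3) and (4) we choose $\T$ suitably.

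(3) Under the hypothesis, the terminal object has no proper subobjects, so every empty prescription is consistent. Hence there is a morphism from any compact model to any other, and each factor of a product of compact models is a retract of that product. Let
$$M=M_0:=\prod_X\,(N_X\times N'_X),$$
and let $\T$ consist of the finite products of the models $M$, $N_X$ and $N'_X$. Every object of $\T$ is then a retract of a finite power of $M$. So $\V$ is equivalent to the one-sorted variety whose $k$-ary operations are the natural transformations $M^k\to M$.

(4) In a pointed category all objects have global support. Starting from $M_0$, we apply Proposition \ref{subtraction} repeatedly to obtain compact models $M_k$ and morphisms
$$\alpha_k:M_k\times M_k\to M_{k+1},\qquad\theta_k:M_{k+1}\times M_k\to M_k\qquad(k\geq0).$$
We proceed as in (3), but with $M=\prod_{k\geq0}M_k$. On $M$ we define
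$$x-y=\bigl(0,\alpha_0(x_0,y_0),\alpha_1(x_1,y_1),\dots\bigr),\qquad u+y=\bigl(\theta_k(u_{k+1},y_k)\bigr)_{k\geq0}.$$
These natural operations satisfy the two identities. The constants of $\V$ are the morphisms from the terminal functor $h_0$ to $M$. There is exactly one, since $M$ sends the zero object to a singleton.
\end{proof}

Conversely, a regular category with a conservative regular functor into a Mal'tsev variety is Mal'tsev. We also note that (3) needs some hypothesis, because the terminal algebra of a one-sorted variety has at most two subalgebras.

A variety as in (4) is semi-abelian, by the characterization of Bourn and Janelidze \cite{BJ03}. So we obtain:

\begin{corollary}\label{semiabelian}
Every small semi-abelian category admits a fully faithful functor into a one-sorted semi-abelian variety that preserves finite limits and finite colimits. The variety may be chosen to have operations with $x-x=0$ and $(x-y)+y=x$.
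\end{corollary}

\begin{remark}
(1) If $\C$ is abelian, then $M$ takes values in abelian groups, and all natural transformations $M^k\to M$ are additive. Then $\V$ is the category of modules over the ring $\mathrm{End}(M)$, and we recover the Freyd-Mitchell Theorem.

(2) Any set of objects in a locally small semi-abelian category lies in a small full subcategory that is closed under finite limits and colimits, and this subcategory is again semi-abelian. The embedding of Corollary \ref{semiabelian} reflects finite limits and colimits as well as preserving them. Hence an implication between commutativity, finite limit and finite colimit conditions on a diagram holds in all semi-abelian categories once it holds in all semi-abelian varieties. For example, the Higgins commutator of $K,L\leq X$ is the image in $X$ of the kernel of $K+L\to K\times L$. So every inequality formed with Higgins commutators, finite joins, finite meets and normal closures transfers in this way.
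\end{remark}

\section{The Mal'tsev property cannot be weakened}

All our counterexamples are given by one category. Call a subset of $\NN^k$, $k\geq0$, {\em definable} if it can be defined, without parameters, by a formula built from atomic formulas $x=y$ and $x\neq y$ by finite conjunction and existential quantification. Let
$$\K$$
be the category of definable sets and of functions with definable graphs. It is closed in $\Set$ under finite limits and images. Moreover, if a morphism of $\K$ factors in $\Set$ through a surjective one, then the factor has a definable graph. It follows that $\K$ is a small regular category, that its inclusion into $\Set$ is regular and conservative, and that its subobjects are the definable subsets. It is not Mal'tsev, since the relation $\neq$ on $\NN$ is not difunctional.

We call a function $p:D\to\NN$, with $D\subseteq\NN^m$, {\em admissible} if any two tuples with the same value under $p$ agree in at least one coordinate.

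\begin{lemma}\label{local}
Let $p:D\to\NN$ be admissible, let $R\subseteq\NN^k$ be definable, and let $r_1,\dots,r_m\in R$. If $p$ can be applied coordinatewise to $r_1,\dots,r_m$, then the result lies in $R$.
\end{lemma}
\begin{proof}
Write the formula for $R$ with its quantifiers in front, and choose witnesses for each $r_j$. Every variable $z$, free or bound, then has a tuple $\bar z\in\NN^m$ of values. Restrict $p$ to the tuples of the free variables. Extend this restriction to the finitely many remaining tuples $\bar z$, using pairwise distinct values that it does not yet take. The resulting function $p'$ is admissible. The assignment $z\mapsto p'(\bar z)$ satisfies each conjunct $z=z'$, because $\bar z=\bar z'$. It satisfies each conjunct $z\neq z'$, because $\bar z$ and $\bar z'$ differ in all coordinates.
\end{proof}

Let $\Phi:\K\to\V$ be a regular functor into a variety. Evaluation at a sort gives a regular functor $M:\K\to\Set$, and $E=M(\neq)$ is a symmetric relation on $M\NN$ that is preserved by the term operations of that sort. The definable set of $k$-tuples with distinct entries has global support, so the graph $E$ has a clique $a_1,\dots,a_k$, with $a_i\,E\,a_j$ for $i\neq j$, for every $k$.

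Suppose that $E$ has a {\em loop} $d\,E\,d$. Then $M$ sends the subterminal object $\emptyset\cong\{x\mid x\neq x\}$ to a singleton. Since $X\times\emptyset\cong\emptyset$, it then sends every object $X$ to a singleton. If this happens at every sort, then $\Phi$ sends all objects to terminal algebras, and we call it {\em trivial}. The two arguments below that produce loops are simple instances of the loop lemmas of universal algebra (see \cite{Olsak}).

A regular category is {\em Goursat} if $RSR=SRS$ for all equivalence relations $R,S$ on a common object \cite{CKP}. The {\em Goursat varieties} are those having, on each sort, the terms of \cite{HM}:
\begin{equation}\label{hm}
p(x,y,y)=x,\qquad p(x,x,y)=q(x,y,y),\qquad q(x,x,y)=y.
\end{equation}

\begin{theorem}\label{goursat}
The regular category $\K$ is Goursat, but every regular functor from $\K$ into a Goursat variety is trivial.
\end{theorem}
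\begin{proof}
Let $R,S$ be equivalence relations on $X$ in $\K$, and let $a\,R\,b\,S\,c\,R\,d$. Let $F\subseteq\NN$ be the finite set of all coordinates of $a,b,c,d$. Define $p,q:F^3\to\NN$ by $p(x,y,y)=x$ and $q(x,x,y)=y$, and on all other triples by values outside $F$. We choose these values distinct, except that $p(x,x,y)=q(x,y,y)$ for $x\neq y$. Then $p$ and $q$ are admissible and satisfy (\ref{hm}). Lemma \ref{local} gives
$$a=p(a,b,b)\ S\ p(a,b,c)\ R\ p(b,b,c)=q(b,c,c)\ R\ q(b,c,d)\ S\ q(c,c,d)=d.$$
Hence $RSR\leq SRS$, and equality follows by symmetry.

Now let $M$ and $E$ be as above, with total operations $p,q$ on $M\NN$ that preserve $E$ and satisfy (\ref{hm}). Take a clique $a,b,c$, and put $d=p(a,a,c)=q(a,c,c)$. Then
$$d\ E\ p(c,b,b)=c\qquad\text{and}\qquad d\ E\ q(b,b,a)=a.$$
Consequently, $d=p(a,a,c)\ E\ p(d,d,d)=d$ is a loop.
\end{proof}

The last step applies $p$ to one of its own values. This is what the partial operations of Lemma \ref{local} do not permit. The same obstruction settles all matrix properties. In the following theorem, the equivalence of (iii) and (iv) only serves to interpret the combinatorial condition; matrices that imply the Mal'tsev property were studied in \cite{HJ}.

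\begin{theorem}\label{dichotomy}
For a matrix $\bM$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] every small regular category with property $\bM$ has a fully faithful regular functor into a variety with $\bM$-terms;
\item[{\rm(ii)}] every small regular category with property $\bM$ has a conservative regular functor into a variety with $\bM$-terms;
\item[{\rm(iii)}] $J_1\cap\dots\cap J_n\neq\emptyset$, or $J_i\cap J_k=\emptyset$ for some $i,k$;
\item[{\rm(iv)}] all regular categories have property $\bM$, or all regular categories with property $\bM$ are Mal'tsev.
\end{itemize}
\end{theorem}
\begin{proof}
(iii)$\Longrightarrow$(i) and (iv): If some $j$ lies in all $J_i$, then the right column of $\bM$ is one of its left columns. So property $\bM$ always holds, and the $j$-th projection is an $\bM$-term in every variety. In this case (i) is Barr's full embedding of a small regular category into a presheaf category \cite{Barr71}, the latter being a variety with unary operations.

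Suppose now that $J_i\cap J_k=\emptyset$, so that $i\neq k$. In a category with property $\bM$, let $R\leq X\times Y$ contain the generalized elements $(a,b),(a',b),(a',b')$. We regard $R$ as an $n$-ary relation, with $X_i=X$, $X_k=Y$ and all other factors terminal. Let $v_i$ send $y_i$ to $a$ and all other variables to $a'$. Let $v_k$ send $y_k$ to $b'$ and all other variables to $b$. Every left column is one of the three given pairs, and the right column is $(a,b')$. So the category is Mal'tsev, and (i) follows from Theorem \ref{main}.

The implication (i)$\Longrightarrow$(ii) is clear. It remains to show that (ii) and (iv) both fail when (iii) fails. So let the sets $J_i$ meet pairwise, and have no common element.

Let $D\subseteq\NN^m$ consist of the tuples $(v(x_{i1}),\dots,v(x_{im}))$, for all $i$ and all $v:W\to\NN$, and let $p$ send such a tuple to $v(y_i)$. This value occurs in the tuple at every position in $J_i$. Since any two of the sets $J_i$ meet, $p$ is well defined and admissible. By Lemma \ref{local}, the category $\K$ has property $\bM$, although it is not Mal'tsev. On the other hand, $\Set$ does not have property $\bM$. Indeed, the relation $\{0,1\}^n\setminus\{(1,\dots,1)\}$ is not $\bM$-closed, as one sees by letting $v_i$ send $y_i$ to $1$ and all other variables to $0$. So (iv) fails.

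Finally, consider a regular functor from $\K$ into a variety with $\bM$-terms. Let $M$ and $E$ be as above, and let $p$ now denote the $\bM$-operation on $M\NN$. Take a clique $a_1,\dots,a_m,b$, and put $d=p(a_1,\dots,a_m)$. Given $l\in\{1,\dots,m\}$, choose a row $i$ with $l\notin J_i$. Put $c_j=a_l$ for $j\in J_i$, and $c_j=b$ otherwise. Then $a_j\,E\,c_j$ for all $j$, and hence
$$d\ E\ p(c_1,\dots,c_m)=a_l.$$
As this holds for all $l$, we obtain the loop $d=p(a_1,\dots,a_m)\ E\ p(d,\dots,d)=d$. So the functor is trivial, and (ii) fails.
\end{proof}

In particular, $\K$ is a majority category that has only trivial regular functors into varieties with majority terms, or with near-unanimity terms of any fixed arity. Thus the essentially algebraic categories of \cite{J20} cannot be replaced by varieties for these properties, nor for the Goursat property. Our arguments leave open the case of $n$-permutable categories with $n\geq4$.

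\section{Difunctional quotients of span categories}

{\em In this section $\C$ is any small finitely complete category.} We use the notation of \cite{HSTY}. A span $(f,g):A\to B$ is a pair of morphisms with a common domain, taken up to isomorphism. Spans are composed by pullback, and $(f,g)^{\circ}=(g,f)$. An equivalence relation $\sim$ on parallel spans is {\em compatible} if it respects composition and involution, and if $(f,g)\sim(f',g')$ implies $(f,\langle f,g\rangle)\sim(f',\langle f',g'\rangle)$.

Every finite-limit-preserving functor $\Phi$ from $\C$ into a regular category induces a compatible equivalence relation, namely
$$(f,g)\sim_{\Phi}(f',g')\quad\Longleftrightarrow\quad\mathrm{im}\langle\Phi f,\Phi g\rangle=\mathrm{im}\langle\Phi f',\Phi g'\rangle.$$

\begin{theorem}\label{spans}
For a compatible equivalence relation $\sim$ on $\Span(\C)$, the following conditions are equivalent:
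\begin{itemize}
\item[{\rm(i)}] $s\sim s\circ s^{\circ}\circ s$ for every span $s$;
\item[{\rm(ii)}] $\sim$ equals $\sim_{\Phi}$, for a finite-limit-preserving functor $\Phi$ from $\C$ into a Mal'tsev variety $\V$.
\end{itemize}
In this case $\Span_{\sim}(\C)$ is an allegory with a faithful representation in $\Rel(\V)$.
\end{theorem}
\begin{proof}
(ii)$\Longrightarrow$(i): Passing from $(f,g)$ to $\mathrm{im}\langle\Phi f,\Phi g\rangle$ preserves composition and involution, and all relations in $\V$ are difunctional.

(i)$\Longrightarrow$(ii): Condition (i) holds in particular for graphs. So $\A=\Span_{\sim}(\C)$ is an allegory, and the classes $\Gamma f=[1,f]$ are maps in it \cite[Theorem 3.6 and Lemma 5.1]{HSTY}. If $f,g$ are jointly monic in $\C$, then their kernel pairs meet in the diagonal, so that $(\Gamma f,\Gamma g)$ tabulates $[f,g]$. This applies to the product projections, which represent the largest morphism of each hom-set. Hence every morphism of $\A$ is contained in a tabular one. The terminal object of $\C$ is a unit of $\A$, since its identity is its largest endomorphism and every object has a map to it.

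By \cite[2.165--2.167]{fs}, splitting the coreflexive morphisms embeds $\A$ fully into a small unitary tabular allegory $\A'$. Its morphisms are morphisms of $\A$, with the same composition and involution, so they are all difunctional. By \cite[2.148 and 2.154]{fs} we have $\A'\cong\Rel(\D)$ for the regular category $\D$ of maps of $\A'$, and $\D$ is Mal'tsev.

The functor $\Gamma:\C\to\D$ preserves the terminal object. It also preserves pullbacks. For if $(f,g)$ is the pullback of $h$ and $k$, then $f,g$ are jointly monic, so $(\Gamma f,\Gamma g)$ tabulates $[f,g]=(\Gamma k)^{\circ}\circ\Gamma h$, and this tabulation is the pullback in $\D$.

Now let $H:\D\to\V$ be as in Theorem \ref{main}, and put $\Phi=H\Gamma$. Being regular and conservative, $H$ induces a faithful representation $\Rel(\D)\to\Rel(\V)$. It sends $[f,g]=\Gamma g\circ(\Gamma f)^{\circ}$ to $\mathrm{im}\langle\Phi f,\Phi g\rangle$. Hence $\sim$ equals $\sim_{\Phi}$.
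\end{proof}

The last paragraph of the proof applies to any small regular Mal'tsev category $\D$. Together with the Freyd-Scedrov correspondence, it gives:

\begin{corollary}
A small unitary tabular allegory satisfies $r\,r^{\circ}r=r$ for all morphisms $r$ if, and only if, it has a faithful representation in the allegory of compatible relations of a Mal'tsev variety. The representation may be chosen to be full on maps.
\end{corollary}

Our final example is a category whose objects do not come with any evident algebraic operations.

\begin{example}
Let $\E$ be a small elementary topos, and let $\E_*$ be its category of pointed objects. The dual of $\E_*$ is semi-abelian (see \cite{BB}). By Corollary \ref{semiabelian}, $\E_*$ is dually equivalent to a full subcategory of a one-sorted variety with operations satisfying $x-x=0$ and $(x-y)+y=x$. Under this duality, wedges of pointed objects become products of algebras, products become coproducts, and monomorphisms become surjective homomorphisms. No natural numbers object, infinite colimits or points of $\E$ are needed.
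\end{example}

\refs
\bibitem[Ad\'amek, Rosick\'y, Vitale 2011]{ARV} J. Ad\'amek, J. Rosick\'y, E.M. Vitale. {\em Algebraic Theories}, Cambridge University Press, 2011.
\bibitem[Barr 1971]{Barr71} M. Barr. Exact categories, in: Lecture Notes in Mathematics 236, pp. 1--120, Springer, Berlin 1971.
\bibitem[Barr 1986]{Barr86} M. Barr. Representation of categories, {\em Journal of Pure and Applied Algebra} 41:113--137, 1986.
\bibitem[Barr 1988]{Barr88} M. Barr. On categories with effective unions, in: Lecture Notes in Mathematics 1348, pp. 19--35, Springer, Berlin 1988.
\bibitem[Borceux, Bourn 2004]{BB} F. Borceux and D. Bourn. {\em Mal'cev, Protomodular, Homological and Semi-Abelian Categories}, Kluwer, Dordrecht 2004.
\bibitem[Bourn, G. Janelidze 2003]{BJ03} D. Bourn and G. Janelidze. Characterization of protomodular varieties of universal algebras, {\em Theory and Applications of Categories} 11:143--147, 2003.
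\bibitem[Bourn, Z. Janelidze 2008]{BJ08} D. Bourn and Z. Janelidze. Approximate Mal'tsev operations, {\em Theory and Applications of Categories} 21:152--171, 2008.
\bibitem[Carboni, Kelly, Pedicchio 1993]{CKP} A. Carboni, G.M. Kelly, M.C. Pedicchio. Some remarks on Maltsev and Goursat categories, {\em Applied Categorical Structures} 1:385--421, 1993.
\bibitem[Carboni, Lambek, Pedicchio 1991]{CLP} A. Carboni, J. Lambek, M.C. Pedicchio. Diagram chasing in Mal'cev categories, {\em Journal of Pure and Applied Algebra} 69:271--284, 1991.
\bibitem[Chang, Keisler 1990]{CK} C.C. Chang and H.J. Keisler. {\em Model Theory}, third edition, North Holland, Amsterdam 1990.
\bibitem[Freyd, Scedrov 1990]{fs} P.J. Freyd and A. Scedrov. {\em Categories, Allegories}, North Holland, Amsterdam 1990.
\bibitem[Hagemann, Mitschke 1973]{HM} J. Hagemann and A. Mitschke. On $n$-permutable congruences, {\em Algebra Universalis} 3:8--12, 1973.
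\bibitem[Hoefnagel 2019]{Hoef} M. Hoefnagel. Majority categories, {\em Theory and Applications of Categories} 34:249--268, 2019.
\bibitem[Hoefnagel, Jacqmin]{HJ} M. Hoefnagel and P.-A. Jacqmin. When a matrix condition implies the Mal'tsev property, arXiv preprint.
\bibitem[Hosseini, Shir Ali Nasab, Tholen, Yeganeh 2021]{HSTY} S.N. Hosseini, A.R. Shir Ali Nasab, W. Tholen, L. Yeganeh. Quotients of span categories that are allegories and the representation of regular categories, arXiv preprint, December 2021.
\bibitem[Jacqmin 2018]{J18} P.-A. Jacqmin. An embedding theorem for regular Mal'tsev categories, {\em Journal of Pure and Applied Algebra} 222:1049--1068, 2018.
\bibitem[Jacqmin 2020]{J20} P.-A. Jacqmin. Embedding theorems for Janelidze's matrix conditions, {\em Journal of Pure and Applied Algebra} 224:469--506, 2020.
\bibitem[G. Janelidze, M\'arki, Tholen 2002]{JMT} G. Janelidze, L. M\'arki, W. Tholen. Semi-abelian categories, {\em Journal of Pure and Applied Algebra} 168:367--386, 2002.
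\bibitem[Z. Janelidze 2006]{ZJ} Z. Janelidze. Closedness properties of internal relations I: A unified approach to Mal'tsev, unital and subtractive categories, {\em Theory and Applications of Categories} 16:236--261, 2006.
\bibitem[Makkai 1990]{Makkai} M. Makkai. A theorem on Barr-exact categories, with an infinitary generalization, {\em Annals of Pure and Applied Logic} 47:225--268, 1990.
\bibitem[Mitchell 1964]{Mitchell} B. Mitchell. The full imbedding theorem, {\em American Journal of Mathematics} 86:619--637, 1964.
\bibitem[Ol\v s\'ak 2020]{Olsak} M. Ol\v s\'ak. Loop conditions, {\em Algebra Universalis} 81, 2020.
\bibitem[Prest 1988]{Prest} M. Prest. {\em Model Theory and Modules}, Cambridge University Press, 1988.
\endrefs
\end{document}
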